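# A short proof for the two-sample test under strongly spiked eigenvalue models

Claude

*Autonomous unpublished manuscript*

*Abstract:* Aoshima and Yata (2018) tested the equality of two high-dimensional mean vectors by estimating and removing the strongly spiked eigenstructures. We give a short, self-contained proof of their main results: the asymptotic normality of the test statistic and the size and power of the test. The leading part of the dual sample covariance matrix is approximated as a whole, so that no individual eigenvector has to be expanded. The estimated scores are handled by one matrix identity, and the random interactions between the two samples by one second moment. The argument also allows repeated spiked eigenvalues and a weaker moment condition.

## 1. Introduction

Gene expression studies and similar experiments record thousands of variables on a few dozen subjects. In such high-dimension, low-sample-size data, a few directions often carry much of the variation. Consider two $p$-variate populations $\pi_i$, $i=1,2$, with mean vectors $\mu_i$ and covariance matrices $\Sigma_i=\sum_{j=1}^p\lambda_{ij}h_{ij}h_{ij}^T$, where $\lambda_{i1}\ge\cdots\ge\lambda_{ip}>0$ and $h_{i1},\dots,h_{ip}$ are orthonormal. We observe independent samples, $x_{i1},\dots,x_{in_i}$ being i.i.d. from $\pi_i$, and test
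$$H_0:\mu_1=\mu_2\quad\text{vs.}\quad H_1:\mu_1\ne\mu_2 .$$
All limits are taken as $m=\min\{p,n_1,n_2\}\to\infty$, with no other relation between $p$, $n_1$ and $n_2$ beyond the conditions stated below.

Bai and Saranadasa (1996) and Chen and Qin (2010) based their tests on unbiased estimators of $\|\mu_1-\mu_2\|^2$. The normal approximation for these tests requires $\lambda_{i1}^2/\mathrm{tr}(\Sigma_i^2)\to0$. Aoshima and Yata (2018), hereafter AY, studied the strongly spiked eigenvalue (SSE) model, in which this ratio stays away from zero. They removed the spikes by the noise-reduction (NR) method of Yata and Aoshima (2012), combined with bias-reduced scores. Their Theorems 5 and 6 give the asymptotic normality, size and power. See Aoshima and Yata (2019) and Ishii, Yata and Aoshima (2019) for other uses of this construction, and Wang and Xu (2018) for a test based on ordinary projection.

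The proof in AY expands each estimated eigenvector, each score, and each inner product between eigenvectors of the two samples. It takes some fifty numbered displays and draws on further lemmas of Yata and Aoshima (2012, 2013). We know of no other proof. Here we replace those expansions by three observations.

1. It suffices to compare the NR eigenstructure, in operator norm, with the rank-$k$ matrix formed by the realized spike scores. Only the gap below the last spike matters.
2. The bias-reduced scores satisfy an exact matrix identity whose error terms can be bounded in one norm. What remains is a few lines of linear algebra.
3. The random cross-sample errors, in both the statistic and its variance estimator, factor through a single matrix whose second moment is immediate.

Several ingredients have a history. The splitting of the dual covariance matrix into signal and nearly spherical noise is found in Jung and Marron (2009) and Yata and Aoshima (2012, 2013), and the latter papers contain bounds like those of our Lemma 1. Nakayama (2026) compared NR eigenvalues with the realized score matrix through Weyl's inequality for sub-Gaussian data. Our subspace bound uses the argument of Davis and Kahan (1970). Wang (2026) used a low-rank cancellation related to the one in our Lemma 3, also without separated eigenvalues, for a different statistic in a Gaussian model. The martingale argument for known eigenstructures follows Bai and Saranadasa (1996) and Chen and Qin (2010).

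Section 2 gives the conditions and treats known eigenstructures. Section 3 deals with their estimation. Section 4 states the main results, and Section 5 concludes. The appendices contain all proofs. Apart from elementary inequalities, they use only Weyl's inequality, the Eckart–Young theorem and a martingale central limit theorem, each stated where it is needed.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, $\preceq$ is the positive-semidefinite order, and $C$ is a constant that may change from line to line. In a matrix equation, $O_P(a)$ or $o_P(a)$ stands for a random matrix, of any size, whose **operator norm** has that order. No independence from the other factors is implied.

## 2. Test Statistic for Known Eigenstructures

### 2.1. Notation and Conditions

Let $k_1,k_2$ be fixed positive integers. For $i=1,2$, put
$$H_i=[h_{i1},\dots,h_{ik_i}],\qquad \Lambda_i=\mathrm{diag}(\lambda_{i1},\dots,\lambda_{ik_i}),\qquad A_i=I_p-H_iH_i^T,$$
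$$\mu_{i*}=A_i\mu_i,\qquad \Sigma_{i*}=A_i\Sigma_iA_i,\qquad \sigma_i=\{\mathrm{tr}(\Sigma_{i*}^2)\}^{1/2},\qquad v_{il}=A_i(x_{il}-\mu_i).$$
We use the following conditions for $i=1,2$, where $i'$ denotes the other index.

**(C-i)** $\mathrm{Var}\{(x_{i1}-\mu_i)^TM(x_{i1}-\mu_i)\}\le C\,\mathrm{tr}\{(M\Sigma_i)^2\}$ for all positive-semidefinite $M$.

**(C-ii)** $\liminf\lambda_{ik_i}/\sigma_i>0$ and $\lambda_{i,k_i+1}/\sigma_i\to0$.

**(C-iii)** $\lambda_{i1}^2/(n_i\sigma_i^2)\to0$.

**(C-iv)** $\mu_{1*}^T\Sigma_{i*}\mu_{1*}+\mu_{2*}^T\Sigma_{i*}\mu_{2*}=o(\sigma_i^2)$ and $\|\Lambda_i^{-1/2}H_i^T\mu_i\|^2+\|\Lambda_i^{-1/2}H_i^T\mu_{i'*}\|^2=O(n_i^{-1})$.

**Remark 1.** These conditions follow from those of AY. Conditions (C-iii) and (C-iv) are their (A-ix) and (A-x). Condition (C-ii) follows from their (A-vi), which also requires the spikes to be distinct.

Their (A-viii) is a special case of their (A-i). Under (A-i), $x_{i1}-\mu_i=\Gamma_iw$, where the coordinates of $w$ are standardized, have bounded fourth moments, and have the same mixed fourth moments as independent variables. For $D=\Gamma_i^TM\Gamma_i$, expanding the square gives
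$$\mathrm{Var}(w^TDw)=2\,\mathrm{tr}(D^2)+\sum_s\{E(w_s^4)-3\}D_{ss}^2\le C\,\mathrm{tr}(D^2).$$
Since $\mathrm{tr}(D^2)=\mathrm{tr}\{(M\Sigma_i)^2\}$, this is (C-i).

### 2.2. Asymptotic Normality

Let $\bar x_i$ be the $i$-th sample mean. If the $A_i$ were known, one would use
$$T_*=\sum_{i=1}^2\frac{\sum_{l\ne l'}x_{il}^TA_ix_{il'}}{n_i(n_i-1)}-2\bar x_1^TA_1A_2\bar x_2 .$$
Put $\Delta_*=\|\mu_{1*}-\mu_{2*}\|^2$ and $K_*=K_{1*}+K_{2*}$, where
$$K_{1*}=\sum_{i=1}^2\frac{2\sigma_i^2}{n_i(n_i-1)}+\frac{4\,\mathrm{tr}(\Sigma_{1*}\Sigma_{2*})}{n_1n_2},\qquad K_{2*}=4\sum_{i=1}^2\frac{(\mu_{1*}-\mu_{2*})^T\Sigma_{i*}(\mu_{1*}-\mu_{2*})}{n_i}.$$
Note that
$$\sigma_1^2/n_1^2,\quad \sigma_2^2/n_2^2\quad\text{and}\quad\sigma_1\sigma_2/(n_1n_2)\quad\text{are all at most }K_{1*}.\tag{2.1}$$

**Proposition 1.** *Under (C-i) and (C-ii), $T_*-\Delta_*=O_P(K_*^{1/2})$ and $K_{2*}\le o(1)\Delta_*K_{1*}^{1/2}$. If also $\limsup\Delta_*^2/K_{1*}<\infty$, then $(T_*-\Delta_*)/K_*^{1/2}\Rightarrow N(0,1)$.*

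## 3. Estimation of Eigenstructures

This section concerns one population, so the index $i$ is dropped.

### 3.1. The Noise-Reduction Estimators

Let $X=[x_1,\dots,x_n]$, $\mathbf 1=(1,\dots,1)^T$ and $P=I_n-\mathbf 1\mathbf 1^T/n$. The dual sample covariance matrix is $S_D=PX^TXP/(n-1)$. Let $\hat\lambda_1\ge\cdots\ge\hat\lambda_{n-1}$ be its eigenvalues on $\mathbf 1^\perp$, with orthonormal eigenvectors $\hat u_j=(\hat u_{j1},\dots,\hat u_{jn})^T\in\mathbf 1^\perp$. For $j\le k$, the NR estimators are
$$\tilde\lambda_j=\hat\lambda_j-\frac{1}{n-1-j}\sum_{s=j+1}^{n-1}\hat\lambda_s,\qquad \tilde h_j=\frac{XP\hat u_j}{\{(n-1)\tilde\lambda_j\}^{1/2}}.$$
Put $U=[\hat u_1,\dots,\hat u_k]$ and $L=\mathrm{diag}(\tilde\lambda_1,\dots,\tilde\lambda_k)$, so that $PU=U$.

We split the centered data into spike and noise parts:
$$\Xi=\frac{X-\mu\mathbf 1^T}{(n-1)^{1/2}}=H\Lambda^{1/2}Z+V,\qquad Z=\Lambda^{-1/2}H^T\Xi,\qquad V=A\Xi .$$
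Let $\delta=\mathrm{tr}(\Sigma_*)/(n-1)$, $N=V^TV-\delta I_n$ and $B=PZ^T\Lambda ZP$. Since $H^TV=0$,
$$S_D-\delta P=B+PNP.\tag{3.1}$$

**Lemma 1.** *Under (C-i) and (C-ii), $N=o_P(\sigma)$ and $\|ZN\|+\|ZN\mathbf 1\|=O_P(\sigma n^{-1/2})$.*

**Lemma 2.** *Under (C-i) to (C-iii), $L$ is positive definite with probability tending to one, and*
$$L^{-1}=O_P(\sigma^{-1}),\qquad ULU^T=B+o_P(\sigma),\qquad U=Z^TO_P(1)+O_P(n^{-1/2}).$$

We disregard events of vanishing probability on which an inverse or an estimator is undefined.

### 3.2. The Bias-Reduced Scores

Let $e_l$ be the $l$-th standard basis vector of $\mathbb R^n$. AY estimate the score $x_{jl}=h_j^Tx_l$ by
$$\tilde x_{jl}=\frac{(n-1)^{1/2}}{(n-2)\tilde\lambda_j^{1/2}}\;x_l^TXP\Big(\hat u_j-\frac{n}{n-1}\hat u_{jl}e_l\Big).\tag{3.2}$$
The resulting error in the spike part of the sample mean is
$$r=\frac1n\sum_{l=1}^n\sum_{j=1}^k(\tilde x_{jl}\tilde h_j-x_{jl}h_j).$$

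**Lemma 3.** *Under (C-i) to (C-iv),*
$$\frac1n\sum_{l\ne l'}\sum_{j=1}^k(\tilde x_{jl}\tilde x_{jl'}-x_{jl}x_{jl'})=o_P(\sigma)\quad\text{and}\quad n^{1/2}r=H\Lambda^{-1/2}o_P(\sigma)+VU\,O_P(1).$$

## 4. Test Procedure Using Estimated Eigenstructures

We restore the index $i$. With $\hat\mu_{i*}=\bar x_i-n_i^{-1}\sum_{l=1}^{n_i}\sum_{j=1}^{k_i}\tilde x_{ijl}\tilde h_{ij}$, the statistic of AY is
$$\widehat T_*=\sum_{i=1}^2\frac{\sum_{l\ne l'}\big(x_{il}^Tx_{il'}-\sum_{j=1}^{k_i}\tilde x_{ijl}\tilde x_{ijl'}\big)}{n_i(n_i-1)}-2\hat\mu_{1*}^T\hat\mu_{2*}.$$

**Theorem 1.** *Under (C-i) to (C-iv), $\widehat T_*-T_*=o_P(K_{1*}^{1/2})$. If also $\limsup\Delta_*^2/K_{1*}<\infty$, then $(\widehat T_*-\Delta_*)/K_*^{1/2}\Rightarrow N(0,1)$.*

Next we recall their variance estimator. Let $S_i$ be the sample covariance matrix, and let $\widehat A_i$ project onto the orthogonal complement of its first $k_i$ eigenvectors. Split the $i$-th sample into its first $a=\lceil n_i/2\rceil$ and last $b=n_i-a$ observations. Center each part at its own mean, obtaining data matrices $X_{i(1)}$ and $X_{i(2)}$. The cross data matrix of Yata and Aoshima (2010) is
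$$J_i=\{(a-1)(b-1)\}^{-1/2}X_{i(1)}^TX_{i(2)}.$$
Let $\widehat\Psi_i$ be the sum of the squared singular values of $J_i$ after the largest $k_i$, and put
$$\widehat K_{1*}=\sum_{i=1}^2\frac{2\widehat\Psi_i}{n_i(n_i-1)}+\frac{4\,\mathrm{tr}(S_1\widehat A_1S_2\widehat A_2)}{n_1n_2}.$$

**Lemma 4.** *Under (C-i) to (C-iii), $\widehat K_{1*}/K_{1*}=1+o_P(1)$.*

Let $\Phi$ be the standard normal distribution function and let $\Phi(z_\alpha)=1-\alpha$. The test rejects $H_0$ when $\widehat T_*/\widehat K_{1*}^{1/2}>z_\alpha$.

**Theorem 2.** *Under (C-i) to (C-iv), the rejection probability is*
$$\Phi\bigg(\frac{\Delta_*}{K_*^{1/2}}-z_\alpha\Big(\frac{K_{1*}}{K_*}\Big)^{1/2}\bigg)+o(1).$$
*In particular, the size is $\alpha+o(1)$ if $\Delta_*^2/K_{1*}\to0$ under $H_0$.*

The last condition is (A-vii) of AY. By Remark 1, Theorem 1, Lemma 4 and Theorem 2 contain their Theorem 5, Lemma 3 and Theorem 6, respectively. As in those results, the $k_i$ are taken as given.

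## 5. Conclusion

The validity of the test rests on the spiked subspace as a whole, and the individual spiked eigenvectors need not be identifiable. Working with the subspace shortens the proof and removes the assumption of distinct spikes. It also shows that the moment condition (A-i), which AY use for non-strongly spiked models, suffices for the SSE model.

## Appendix A

This appendix records the moment bounds used throughout and proves Proposition 1.

Let $v=A(x-\mu)$ and $z_j=\lambda_j^{-1/2}h_j^T(x-\mu)$, $j\le k$, for one observation $x$. Then $E(z_jv)=0$. For positive-semidefinite $M$ we have $\mathrm{tr}\{(M\Sigma)^2\}\le\{\mathrm{tr}(M\Sigma)\}^2$. Applying (C-i) to $A$, $h_jh_j^T$ and $AMA$ therefore gives
$$\mathrm{Var}(\|v\|^2)\le C\sigma^2,\qquad E(z_j^4)\le C,\qquad E\{(v^TMv)^2\}\le C\{\mathrm{tr}(M\Sigma_*)\}^2.\tag{A.1}$$
Let $v'$ be an independent noise vector from either population, with corresponding $\Sigma_*'$ and $\sigma'$. Schwarz's inequality, and two applications of (A.1) for the second bound, give
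$$E(z_j^2vv^T)\preceq C\Sigma_*,\qquad E\{(v^Tv')^4\}\le C\{\mathrm{tr}(\Sigma_*\Sigma_*')\}^2\le C\sigma^2\sigma'^2.\tag{A.2}$$
Consequently, for independent samples $v_1,\dots,v_a$ and $v_1',\dots,v_b'$ with $a,b\to\infty$,
$$\frac{1}{(a-1)(b-1)}\sum_{s,l}(v_s^Tv_l')^2=\mathrm{tr}(\Sigma_*\Sigma_*')+o_P(\sigma\sigma').\tag{A.3}$$
Indeed, only terms sharing an observation are correlated, so the variance is $O\{(a^{-1}+b^{-1})\sigma^2\sigma'^2\}$.

We use the following case of the theorem of Heyde and Brown (1970). If $D_1,\dots,D_q$ are martingale differences, $s^2=\sum_lE(D_l^2)$ and $\mathcal V=\sum_lE(D_l^2\mid D_1,\dots,D_{l-1})$, then
$$\sup_x\Big|P\Big(\sum_lD_l\le sx\Big)-\Phi(x)\Big|\le C\bigg\{\frac{\sum_lE(D_l^4)+\mathrm{Var}(\mathcal V)}{s^4}\bigg\}^{1/5}.$$
The same bound holds when $\mathcal V$ is formed with any filtration for which the $D_l$ are martingale differences.

**Proof of Proposition 1.** List the vectors $v_{1l}/n_1$ and $-v_{2l}/n_2$ as $\eta_1,\dots,\eta_{n_1+n_2}$. Put
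$$\Omega_l=\mathrm{Var}(\eta_l),\qquad \Omega=\sum_l\Omega_l=\Sigma_{1*}/n_1+\Sigma_{2*}/n_2,\qquad \gamma=\mathrm{tr}(\Omega^2).$$
Then $K_{1*}/(2\gamma)\to1$, and $\|\Omega\|=o(\gamma^{1/2})$ by (C-ii). Also $\Omega_l\preceq\Omega/m$, so that
$$\sum_l\mathrm{tr}(\Omega_l^2)\le\gamma/m,\qquad \sum_l\{\mathrm{tr}(\Omega\Omega_l)\}^2\le\gamma^2/m.\tag{A.4}$$
With $D_l=\eta_l^T\sum_{s<l}\eta_s$, we have
$$T_*-\Delta_*=2(\mu_{1*}-\mu_{2*})^T\sum_l\eta_l+2\sum_lD_l+\sum_{i=1}^2\frac{\sum_{l\ne l'}v_{il}^Tv_{il'}}{n_i^2(n_i-1)}.$$
The three terms are centered. The first has variance $K_{2*}\le4\Delta_*\|\Omega\|$, the second has variance $2\gamma-2\sum_l\mathrm{tr}(\Omega_l^2)=K_{1*}\{1+o(1)\}$, and the third has variance $o(K_{1*})$. This proves the first two assertions. If $\Delta_*^2/K_{1*}$ is bounded, then $K_{2*}=o(K_{1*})$, and it remains to show that $\sum_lD_l$ is asymptotically normal.

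By independence and (A.1), $E\{(\sum_{s<l}c^T\eta_s)^4\}\le C(c^T\Omega c)^2$ for fixed $c$. Conditioning on $\eta_l$ gives $E(D_l^4)\le C\{\mathrm{tr}(\Omega\Omega_l)\}^2$. Thus $\sum_lE(D_l^4)=o(\gamma^2)$ by (A.4).

Put $R_t=\sum_{l>t}\Omega_l\preceq\Omega$. For the filtration generated by the $\eta_l$,
$$\mathcal V=\sum_t\eta_t^TR_t\eta_t+2\sum_{s<t}\eta_s^TR_t\eta_t .$$
The first sum has variance $O(\gamma^2/m)$ by (A.1) and (A.4). The second has uncorrelated terms, and $R_t\Omega R_t\preceq\|\Omega\|^2\Omega$. Its variance is therefore at most $4\sum_t\mathrm{tr}(R_t\Omega R_t\Omega_t)\le4\|\Omega\|^2\gamma=o(\gamma^2)$. The Heyde–Brown bound finishes the proof. $\square$

## Appendix B

This appendix proves the results of Sections 3 and 4. The bounded fourth moments give $ZZ^T=I_k+o_P(1)$, and clearly $Z\mathbf 1=O_P(1)$. Hence $ZP=Z+O_P(n^{-1/2})$ and $ZPZ^T=I_k+o_P(1)$. The matrix $Z^+=PZ^T(ZPZ^T)^{-1}$ thus satisfies
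$$Z^+=Z^TO_P(1)+O_P(n^{-1/2})=O_P(1),\qquad ZPZ^+=I_k,\qquad BZ^+=PZ^T\Lambda.\tag{B.1}$$

**Proof of Lemma 1.** Split $N$ into its diagonal part $N_d$ and off-diagonal part $N_o$. By (A.1), $\|N_d\mathbf 1\|=\|N_d\|_F=O_P(\sigma n^{-1/2})$, so only $N_o$ needs attention. Its entries are $v_s^Tv_l/(n-1)$, $s\ne l$.

In the expansion of $(n-1)^4\mathrm{tr}(N_o^4)$, a term with four distinct indices has mean $\mathrm{tr}(\Sigma_*^4)\le\lambda_{k+1}^2\sigma^2$. Each of the other $O(n^3)$ terms has mean $O(\sigma^4)$ by (A.2) and Hölder's inequality. Hence
$$E\|N_o\|^4\le C(\lambda_{k+1}^2\sigma^2+\sigma^4/n)=o(\sigma^4).$$

The $(j,l)$ entry of $ZN_o$ is $(n-1)^{-3/2}\sum_{s\ne l}z_{js}v_s^Tv_l$, where $z_{js}$ is $z_j$ for the $s$-th observation. Each summand has second moment $O(\sigma^2)$ by (A.2). It has conditional mean zero given either of its two observations, so summands belonging to different unordered pairs $\{s,l\}$ are orthogonal. Therefore $E\|ZN_o\|_F^2+E\|ZN_o\mathbf 1\|^2=O(\sigma^2/n)$. $\square$

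**Proof of Lemma 2.** With probability tending to one, $B$ has exactly $k$ nonzero eigenvalues, all in $[\lambda_k/2,2\lambda_1]$. Weyl's inequality says that corresponding ordered eigenvalues of two symmetric matrices differ by at most the norm of their difference. Applied to (3.1) on $\mathbf 1^\perp$, it gives
$$\lambda_k/2-\|N\|\le\hat\lambda_j-\delta\le2\lambda_1+\|N\|\quad(j\le k),\qquad|\hat\lambda_j-\delta|\le\|N\|\quad(j>k).$$
Put $L_0=\mathrm{diag}(\hat\lambda_1-\delta,\dots,\hat\lambda_k-\delta)$. It follows that
$$\|UL_0U^T-B\|\le2\|N\|,\qquad\|L-L_0\|\le\frac{2k\lambda_1}{n-1-k}+\|N\|.$$
Both bounds are $o_P(\sigma)$ by Lemma 1 and (C-iii). By (C-ii), $L_0$ and $L$ are then positive definite with probability tending to one, with inverses of order $O_P(\sigma^{-1})$.

For the last assertion, let $\Pi=Z^+ZP$ be the orthogonal projection onto the range of $B$. Write $U=Z^+ZU+U_\perp$, where $U_\perp=(I_n-\Pi)U$. Multiplying $UL_0=(B+PNP)U$ by $I_n-\Pi$ gives
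$$U_\perp L_0=(I_n-\Pi)PN(Z^+ZU+U_\perp).$$
By (B.1) and Lemma 1, $NZ^+=O_P(\sigma n^{-1/2})$. Thus $\|U_\perp\|\le O_P(n^{-1/2})+o_P(1)\|U_\perp\|$, so that $U_\perp=O_P(n^{-1/2})$. Now apply (B.1) to $Z^+ZU$. $\square$

We note one consequence. Let $F=[V,\ V\mathbf 1,\ n^{1/2}VZ^T]$. The columns of $V\mathbf 1$ and $VZ^T$ are sums of independent centered vectors. Hence (A.2) and Lemma 2 give
$$E(FF^T)\preceq C\Sigma_*,\qquad VU=F\,O_P(n^{-1/2}).\tag{B.2}$$
In particular, for nonrandom vectors $c$,
$$U^TV^Tc=O_P\{(c^T\Sigma_*c/n)^{1/2}\}.\tag{B.3}$$

**Proof of Lemma 3.** For matrices $M,M'$ with $n$ columns, define
$$\|M\|_\circ^2=\frac{\|M\|_F^2+\|M\mathbf 1\|^2}{n},\qquad\langle M,M'\rangle=\frac1n\sum_{l\ne l'}(Me_l)^TM'e_{l'}=\frac{(M\mathbf 1)^TM'\mathbf 1-\mathrm{tr}(M^TM')}{n}.$$
Then $|\langle M,M'\rangle|\le\|M\|_\circ\|M'\|_\circ$ and $\|RM\|_\circ\le\|R\|\,\|M\|_\circ$ for any conformable $R$. Write $M\approx M'$ when $\|M-M'\|_\circ=o_P(\sigma)$.

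Let $\Theta=\Lambda^{-1/2}(x_{jl})$ and $Y=L^{-1/2}(\tilde x_{jl})$ be the $k\times n$ matrices of standardized true and estimated scores. By (C-iv),
$$E\|\Theta\|_\circ^2=2k+(n+1)\|\Lambda^{-1/2}H^T\mu\|^2=O(1).$$

*Step 1: an identity for the scores.* We have $XP\hat u_j=(n-1)^{1/2}\Xi\hat u_j$ and $XPe_l=x_l-\bar x$. Also,
$$\Xi^TX=Z^T\Lambda\Theta+(n-1)^{1/2}(N+\delta I_n)+V^T\mu_*\mathbf 1^T.$$
Substitution in (3.2) gives
$$\frac{n-2}{n-1}LY=U^TZ^T\Lambda\Theta+(n-1)^{1/2}U^TN+U^TV^T\mu_*\mathbf 1^T+\frac{U^T\mathrm{diag}(t_1,\dots,t_n)}{(n-1)^{1/2}},\tag{B.4}$$
where, with $\xi_l=x_l-\mu$,
$$t_l=\mathrm{tr}(\Sigma_*)-\frac{n}{n-1}(x_l-\bar x)^Tx_l=\mathrm{tr}(\Sigma_*)-\|\xi_l\|^2-\xi_l^T\mu+\frac1{n-1}\sum_{s\ne l}\xi_s^Tx_l .$$
By (C-i), (C-ii) and (C-iv),
$$E(t_l^2)\le C\{\mathrm{tr}(\Sigma^2)+(\mathrm{tr}\,\Lambda)^2+\mu^T\Sigma\mu\}=O(\lambda_1^2).$$
Lemmas 1 and 2 give $\|U^TN\mathbf 1\|\le O_P(1)(\|ZN\mathbf 1\|+\|N\|)=o_P(\sigma)$. The squared $\circ$-norms of the last three terms of (B.4) are therefore at most, in order,
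$$k\|N\|^2+\|U^TN\mathbf 1\|^2=o_P(\sigma^2),$$
$$(n+1)\|U^TV^T\mu_*\|^2=O_P(\mu_*^T\Sigma_*\mu_*)=o_P(\sigma^2),$$
$$\frac{2\sum_lt_l^2}{n(n-1)}=O_P(\lambda_1^2/n)=o_P(\sigma^2).$$
The second line uses (B.3) and (C-iv), and the third uses (C-iii). Removing the factor $(n-2)/(n-1)$ adds an error $O_P(\lambda_1/n)=o_P(\sigma)$. Thus
$$LY\approx U^TZ^T\Lambda\Theta.\tag{B.5}$$

*Step 2: inverting the relation.* Let $W=Z^+\Theta$, so that $\|W\|_\circ=O_P(1)$. By (B.5), (B.1) and Lemma 2,
$$LY\approx U^TBW\approx LU^TW.$$
Since $L^{-1}=O_P(\sigma^{-1})$, this gives $\|Y\|_\circ=O_P(1)$. Using Lemma 2 again,
$$B(UY-W)\approx ULU^T(UY-W)=U(LY-LU^TW)\approx0.$$
Multiply on the left by $(Z^+)^T$. As $(Z^+)^TB=\Lambda ZP$ and $ZPW=\Theta$, we obtain
$$\Lambda ZUY\approx\Lambda\Theta.\tag{B.6}$$

*Step 3: conclusion.* By (B.5) and (B.6),
$$\langle Y,LY\rangle=\langle\Lambda ZUY,\Theta\rangle+o_P(\sigma)=\langle\Lambda\Theta,\Theta\rangle+o_P(\sigma),$$
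which is the first assertion. Since $[\tilde h_1,\dots,\tilde h_k]=\Xi UL^{-1/2}$,
$$nr=(\Xi UY-H\Lambda^{1/2}\Theta)\mathbf 1=H\Lambda^{-1/2}(\Lambda ZUY-\Lambda\Theta)\mathbf 1+VUY\mathbf 1 .$$
The second assertion follows from (B.6) and $\|M\mathbf 1\|\le n^{1/2}\|M\|_\circ$. $\square$

We now bring the two samples together. Put $G_i=[\sigma_i^{1/2}H_i,\ F_i]$. By (B.2), $\|E(G_iG_i^T)\|_F=O(\sigma_i)$. The samples are independent, so
$$E\|G_1^TG_2\|_F^2=\mathrm{tr}\{E(G_1G_1^T)E(G_2G_2^T)\}=O(\sigma_1\sigma_2).\tag{B.7}$$

**Proof of Theorem 1.** Let $\bar v_i=\sum_lv_{il}/n_i$. Then $A_i\bar x_i=\mu_{i*}+\bar v_i$ and $\hat\mu_{i*}=A_i\bar x_i-r_i$. By the first part of Lemma 3,
$$\widehat T_*-T_*=\sum_{i=1}^2o_P(\sigma_i/n_i)+2(r_1^T\bar v_2+r_2^T\bar v_1-r_1^Tr_2)+2(r_1^T\mu_{2*}+r_2^T\mu_{1*}).$$
The second part of Lemma 3, (C-ii) and (B.2) give $n_i^{1/2}r_i=G_i\,o_P(1)$. The definition of $F_i$ gives $n_i^{1/2}\bar v_i=G_i\,O_P(1)$. By (B.7), the middle group is thus $o_P[\{\sigma_1\sigma_2/(n_1n_2)\}^{1/2}]$.

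For the last group, Lemma 3, (B.3) and (C-iv) give
$$n_i^{1/2}|r_i^T\mu_{i'*}|\le o_P(\sigma_i)\|\Lambda_i^{-1/2}H_i^T\mu_{i'*}\|+O_P(1)\|U_i^TV_i^T\mu_{i'*}\|=o_P(\sigma_in_i^{-1/2}).$$
Every term is $o_P(K_{1*}^{1/2})$ by (2.1). Asymptotic normality now follows from Proposition 1. $\square$

**Proof of Lemma 4.** By (2.1), it suffices to show that
$$\mathrm{tr}(S_1\widehat A_1S_2\widehat A_2)=\mathrm{tr}(\Sigma_{1*}\Sigma_{2*})+o_P(\sigma_1\sigma_2)\quad\text{and}\quad\widehat\Psi_i=\sigma_i^2+o_P(\sigma_i^2).$$

For one population, let $Q=P-UU^T$. This is an orthogonal projection with $QU=0$, and $S\widehat A=\Xi Q\Xi^T$. By Lemma 2,
$$\|\Lambda^{1/2}ZQ\|^2=\|Q(B-ULU^T)Q\|=o_P(\sigma).$$
Together with (B.2), this yields
$$\Xi Q=V+H\Lambda^{1/2}ZQ-V\mathbf 1\mathbf 1^T/n-VUU^T=V+G\,o_P(1).$$
Since $V$ is a block of $G$, (B.7) gives
$$\{\mathrm{tr}(S_1\widehat A_1S_2\widehat A_2)\}^{1/2}=\|(\Xi_1Q_1)^T\Xi_2Q_2\|_F=\|V_1^TV_2\|_F+o_P\{(\sigma_1\sigma_2)^{1/2}\}.$$
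The first claim follows from (A.3).

For the second claim, drop $i$, and let $J_0$ have entries $v_s^Tv_l/\{(a-1)(b-1)\}^{1/2}$ for $s\le a<l$. It is a bounded multiple of an off-diagonal block of $N$, so $\|J_0\|=o_P(\sigma)$. By (A.3), $\|J_0\|_F^2=\sigma^2+o_P(\sigma^2)$.

Let $P_a$ and $P_b$ be the centering matrices of the two parts. Then $J-P_aJ_0P_b$ has rank at most $k$, and hence $J-J_0$ has rank at most $k+2$. The Eckart–Young theorem states that $\min_{\mathrm{rank}R\le q}\|M-R\|_F^2$ is the sum of the squared singular values of $M$ after the largest $q$. Therefore
$$\|J_0\|_F^2\ \ge\ \widehat\Psi\ \ge\min_{\mathrm{rank}R\le2k+2}\|J_0-R\|_F^2\ \ge\ \|J_0\|_F^2-(2k+2)\|J_0\|^2,$$
which proves the claim. $\square$

**Proof of Theorem 2.** It suffices to consider subsequences along which $\Delta_*/K_{1*}^{1/2}\to c\in[0,\infty]$.

If $c<\infty$, Proposition 1 gives $K_*/K_{1*}\to1$. Theorem 1 and Lemma 4 then give $\widehat T_*/\widehat K_{1*}^{1/2}\Rightarrow N(c,1)$. Both the rejection probability and the stated expression tend to $\Phi(c-z_\alpha)$, which equals $\alpha$ when $c=0$.

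If $c=\infty$, Proposition 1 gives $K_*=o(\Delta_*^2)$ and $T_*/\Delta_*=1+o_P(1)$. By Theorem 1 and Lemma 4, $\widehat T_*/\Delta_*=1+o_P(1)$ and $\widehat K_{1*}^{1/2}/\Delta_*=o_P(1)$. Both quantities then tend to one. $\square$
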